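\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of the Morse index formula and of local uniqueness for multi-peak solutions of a fractional Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

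\begin{document}
\maketitle

\begin{abstract}
We consider positive solutions of
\[
\eps^{2s}(-\Delta)^su+V(x)u=u^p\quad\text{in }\R^N
\]
that concentrate, with the energy of $k$ ground states, at $k$ distinct nondegenerate critical points of $V$. Deng, Feng, Guo and Xie recently found the low spectrum and the Morse index of such solutions, and deduced by a degree count that there is exactly one for small $\eps$. We give a short proof of these results under the same hypotheses. A commutator formula for the Green kernel replaces the harmonic extension. Adding the resulting Pohozaev functional to the equation gives an equivalent problem whose linearization has a uniformly bounded inverse. Existence and uniqueness then follow from one contraction, without modulation parameters, finite-dimensional reduction or degree theory.
\end{abstract}

\section{Introduction}

\subsection{Background}

This paper concerns the problem
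\begin{equation}\label{eq:main}
\eps^{2s}(-\Delta)^su+V(x)u=u^p\ \text{ in }\R^N,\qquad u>0,\qquad u\in H^s(\R^N),
\end{equation}
for small $\eps>0$. The standing assumptions are
\[
0<s<1,\qquad N>2s,\qquad 1<p<\frac{N+2s}{N-2s},\qquad V\in C_b^2(\R^N),\qquad V_{\min}:=\inf V>0 .
\]
We fix distinct points $\xi_1^0,\dots,\xi_k^0$ such that
\begin{equation}\label{eq:nondeg}
\nabla V(\xi_j^0)=0\quad\text{and}\quad H_j:=D^2V(\xi_j^0)\ \text{is invertible},\qquad j=1,\dots,k .
\end{equation}

For $s=1$, solutions concentrating at such points go back to Floer and Weinstein \cite{FW} and Oh \cite{Oh}. Their local uniqueness was obtained by degree counting in \cite{CH} and by local Pohozaev identities in \cite{CLL}; see also \cite{DLY}. Morse indices were computed in \cite{GS,LPP}. For $s<1$, multi-peak solutions were constructed by D\'avila, del Pino and Wei \cite{DPW}. Local uniqueness for related fractional problems was proved in \cite{GLWY,GLLY}, with Pohozaev identities for the Caffarelli--Silvestre extension.

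The closest work is that of Deng, Feng, Guo and Xie \cite{DFGX}, whose theorems we reprove. They obtain the Morse index from the extension. They then introduce modulation coordinates and compute a total Leray--Schauder degree by a homotopy. Uniqueness follows by comparing this degree with the local indices, as in \cite{ILY}.

\begin{definition}
The Morse index $m(u_\eps)$ of a solution of \eqref{eq:main} is the total multiplicity of the negative eigenvalues of
\[
L_\eps=\eps^{2s}(-\Delta)^s+V-pu_\eps^{p-1}\quad\text{on }L^2(\R^N).
\]
We write $\mu_\eps^{(1)}\le\mu_\eps^{(2)}\le\cdots$ for the min--max values of $L_\eps$.
\end{definition}

The peaks are modelled on the least energy solution of the limit equation. The following facts are due to Frank and Lenzmann \cite{FL} and to Frank, Lenzmann and Silvestre \cite[Section~3]{FLS}.

\begin{theoremletter}\label{th:A}
For $\lambda>0$, the equation $(-\Delta)^sw+\lambda w=w^p$ has a positive, radial, strictly decreasing solution $w\in H^{1+2s}\cap C^\infty(\R^N)$, with $w(y)\le C(1+|y|)^{-N-2s}$, such that the following hold.
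\begin{enumerate}[label=(\roman*)]
\item Every nonzero solution $0\le U\in H^s$ satisfies $\int U^{p+1}\ge\int w^{p+1}$, with equality only if $U$ is a translate of $w$.
\item The operator $(-\Delta)^s+\lambda-pw^{p-1}$ has exactly one negative eigenvalue, which is simple. Its kernel is spanned by $\partial_1w,\dots,\partial_Nw$.
\end{enumerate}
\end{theoremletter}

Let $w_j$ be this solution for $\lambda=\lambda_j:=V(\xi_j^0)$, and put
\[
L_j=(-\Delta)^s+\lambda_j-pw_j^{p-1},\qquad M_j=\int w_j^2,\qquad C_j=\frac1N\int|\nabla w_j|^2 .
\]
The energy of a solution of \eqref{eq:main} equals $\frac{p-1}{2(p+1)}\int u^{p+1}$. Hence the class in \cite[Definition~1.3]{DFGX} can be described as follows.

\begin{definition}\label{def:class}
A family $u_\eps$ of solutions of \eqref{eq:main} is a $k$-peak family if
\begin{enumerate}[label=(\alph*)]
\item there are points $\xi_{\eps,j}\to\xi_j^0$ with $\liminf_{\eps\to0}u_\eps(\xi_{\eps,j})>0$ for $j=1,\dots,k$;
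\item $\eps^{-N}\int u_\eps^{p+1}\to\sum_j\int w_j^{p+1}$;
\item for some $r>0$ the balls $B_{2r}(\xi_j^0)$ are disjoint, $\xi_{\eps,j}$ is the only local maximum point of $u_\eps$ in $B_r(\xi_j^0)$ for small $\eps$, and $u_\eps\to0$ uniformly outside $\bigcup_jB_r(\xi_j^0)$.
\end{enumerate}
We allow $\eps$ to range over an interval $(0,\eps_0)$ or over a sequence tending to $0$.
\end{definition}

\subsection{Main results}

Assume \eqref{eq:nondeg}. Let $m(\xi_j^0,V)$ be the number of negative eigenvalues of $H_j$. Let $\eta_1\le\dots\le\eta_{kN}$ list the eigenvalues of the $k$ matrices $\frac{M_j}{2C_j}H_j$, with multiplicity.

\begin{theorem}\label{th:morse}
Let $u_\eps$ be solutions of \eqref{eq:main} satisfying (a) and (b). As $\eps\to0$, the numbers $\mu_\eps^{(1)},\dots,\mu_\eps^{(k)}$ converge to the negative eigenvalues of $L_1,\dots,L_k$, arranged in increasing order. Moreover,
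\[
\eps^{-2}\mu_\eps^{(k+l)}\to\eta_l\quad(1\le l\le kN),\qquad \liminf_{\eps\to0}\mu_\eps^{(k+kN+1)}>0 .
\]
In particular, $m(u_\eps)=k+\sum_{j=1}^km(\xi_j^0,V)$ for small $\eps$.
\end{theorem}

\begin{corollary}\label{cor:nondeg}
In this situation, $\ker L_\eps=\{0\}$ for small $\eps$.
\end{corollary}

\begin{theorem}\label{th:unique}
There is a $k$-peak family $(u_\eps)_{0<\eps<\eps_0}$. Every family of solutions of \eqref{eq:main} satisfying (a) and (b) coincides with it for all small $\eps$.
\end{theorem}

\begin{corollary}\label{cor:degree}
For small $\eps$, the total Leray--Schauder degree of the $k$-peak solutions is $(-1)^{k+\sum_jm(\xi_j^0,V)}$.
\end{corollary}

The degree here is that of the fixed point form of \eqref{eq:main} in a weighted space; see Section~\ref{sec:degree}. These statements are Theorems 1.4, 1.7 and 1.8, Corollary 1.5 and the spectral asymptotics of Section~3 in \cite{DFGX}, except that we do not assume (c). The modulation parametrization \cite[Theorem~1.6]{DFGX}, which sets up the degree computation there, is neither used nor reproved.

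\subsection{Main difficulties and proof strategy}

The linearized operator has $kN$ eigenvalues of size $\eps^2$. It therefore has no uniformly bounded inverse, and every error made in separating the peaks must be $o(\eps^2)$, although the operator is nonlocal and the tails are algebraic. We handle this with two observations, stated in the variable $y=x/\eps$.

First, we commute a cut-off $\chi$ with the gradient of the resolvent. If $G$ is the Green kernel, the commutator has kernel $(\chi(y)-\chi(y'))\nabla G(y-y')$. This is bounded by $C\eps\,G(y-y')$ and vanishes when $y$ and $y'$ lie near the same peak. We obtain a local Pohozaev identity with error $O(\eps^{N+2s+1})=o(\eps^2)$, from pointwise bounds on the solution alone. Its linearization gives the small eigenvalues.

Second, let $P_j(u)\in\R^N$ be the Pohozaev functional at the $j$-th peak, divided by $\eps^2$. For suitable bump functions $Z_j$ we study
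\begin{equation}\label{eq:modified}
(-\Delta)^su+V(\eps y)u-u_+^p=\sum_{j=1}^kP_j(u)\cdot Z_j .
\end{equation}
Near the sum of the $k$ ground states, this has the same solutions as the original equation. In the limit, $P_j(u)$ is $H_j$ applied to the first moment of $u^2$ about the $j$-th peak. The added term therefore removes the translation kernel, and the contraction principle applies directly.

Several ingredients are borrowed. The use of Pohozaev identities to show that multipliers vanish comes from Peng, Wang and Yan \cite{PWY}; see \cite{GLN} and \cite[Proposition~7.1]{DFGX} for $s<1$. Terms that vanish because of a conservation law are also added in the continuation of periodic orbits \cite{MFGDV}. For $s=1$, Magnus \cite{Mag} constructed multi-peak solutions by rescaling and an implicit function theorem. The pairing of eigenfunctions with $\nabla u_\eps$ follows \cite{LPP,DFGX}. Lemma~\ref{lem:decay} and the compactness argument in Lemma~\ref{lem:inverse} are adapted from \cite{DPW}.

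Besides textbook functional analysis, we quote without proof only Theorem~\ref{th:A}, the two-sided bound for the fractional heat kernel and, in the appendix, the interior Schauder estimate.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} contains the weighted estimates, the Pohozaev identity and the profile of a concentrating family. Section~\ref{sec:spectral} proves Theorem~\ref{th:morse} and Corollary~\ref{cor:nondeg}. Section~\ref{sec:unique} proves Theorem~\ref{th:unique} and is independent of Section~\ref{sec:spectral}. Section~\ref{sec:degree} computes the degree. Appendix~\ref{app} shows that (c) follows from (a) and (b). This is needed only to place the solution we construct in the class of Definition~\ref{def:class}.

\subsection{Notations}

From now on we work in the variable $y=x/\eps$. We keep the names $u_\eps$ and $L_\eps$ for the rescaled objects; the spectrum is unchanged. Set
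\[
A=(-\Delta)^s,\qquad V_\eps(y)=V(\eps y),\qquad S(u)=Au+V_\eps u-u_+^p,
\]
\[
z_j=\xi_j^0/\eps,\qquad W=\sum_jw_j(\cdot-z_j),\qquad \jp y=(1+|y|^2)^{1/2}.
\]
The equation is now $S(u)=0$. Constants $C,c>0$ do not depend on $\eps$, which is always small. Integrals are over $\R^N$ unless indicated. By radial symmetry, for $a\in\R^N$,
\begin{equation}\label{eq:moments}
\int y\,w_j^2=0,\qquad \int y\,w_j\,(a\cdot\nabla w_j)=-\frac{M_j}2a,\qquad \int(a\cdot\nabla w_j)\nabla w_j=C_ja .
\end{equation}

\section{Preliminaries}\label{sec:prelim}

\subsection{Estimates}

For $\lambda>0$, let $G_\lambda$ denote both the operator $(A+\lambda)^{-1}$ and its kernel, and put $G=G_1$. We have $G_\lambda=\int_0^\infty e^{-\lambda t}h_t^{(N)}\,dt$, where by \cite{BG} the heat kernel satisfies
\[
h_t^{(N)}(y)\asymp\min\{t^{-N/(2s)},\,t|y|^{-N-2s}\}.
\]
By subordination, $h^{(N)}_t$ is an average of Gaussians with weights independent of $N$. Hence $\nabla h_t^{(N)}(y)=-2\pi y\,h_t^{(N+2)}(|y|)$, as observed in \cite{BJ}. Integrating in $t$, we see that $G_\lambda$ is radially decreasing and
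\begin{equation}\label{eq:kernel}
G_\lambda(y)\asymp|y|\,|\nabla G_\lambda(y)|\asymp\min\{|y|^{2s-N},|y|^{-N-2s}\}.
\end{equation}
Thus $G_\lambda\in L^t$ for $1\le t<\frac N{N-2s}$. Since $G_\lambda\in L^1$, it maps bounded subsets of $L^\infty$ to uniformly equicontinuous sets. Splitting the convolution at $|y-y'|=|y|/2$ gives
\begin{equation}\label{eq:conv}
G_\lambda\jp\cdot^{-\beta}\le C\jp\cdot^{-\beta}\qquad\text{for }N<\beta\le N+2s .
\end{equation}

Let $q_j=q_j(\eps)$ be any centers with $\eps q_j\to\xi_j^0$. After this section we always take $q_j=z_j$. Define
\[
\rho(y)=\sum_j\jp{y-q_j}^{-N-s},\qquad \rho_*(y)=\sum_j\jp{y-q_j}^{-N-2s},\qquad D_R=\bigcup_jB_R(q_j).
\]
Let $X$ be the Banach space of continuous functions with $\|f\|_X=\sup|f|/\rho<\infty$. Let $Y=G(X)$, with norm $\|u\|_Y=\|(A+1)u\|_X$. By \eqref{eq:conv}, $Y$ embeds in $X\cap H^{2s}$ uniformly in $\eps$. We say that $\phi_\eps$ has \emph{profiles} $\phi_1,\dots,\phi_k$ if $\phi_\eps(q_j+\cdot)\to\phi_j$ locally uniformly for each $j$.

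\begin{lemma}\label{lem:compact}
Let $\eps\to0$ along a sequence.
\begin{enumerate}[label=(\roman*)]
\item If $\phi_\eps$ is bounded in $Y$, then a subsequence has profiles $\phi_j$, and $\phi_\eps(q_j+\cdot)\rightharpoonup\phi_j$ in $H^{2s}$.
\item If $g_\eps$ is bounded in $X$ and has profiles $g_j$, then $\int g_\eps\to\sum_j\int g_j$.
\item If $g_\eps\in X$ has zero profiles and $|g_\eps|\le C\rho_*$, then $\|g_\eps\|_X\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the Arzel\`a--Ascoli theorem. For (ii), use $\int_{\R^N\setminus D_R}\rho\le CR^{-s}$. For (iii), use $\rho_*\le R^{-s}\rho$ outside $D_R$.
\end{proof}

\begin{lemma}\label{lem:decay}
Let $\phi\in H^{2s}$ solve $A\phi+b\phi=g$, where $|b|\le\Lambda$, and $b\ge b_0>0$ outside $D_R$ for some $R\ge0$. Then, for $\varrho=\rho$ and for $\varrho=\rho_*$,
\[
\sup\frac{|\phi|}\varrho\le C\Big(\sup\frac{|g|}\varrho+\sup_{D_R}|\phi|\Big),
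\]
with $C$ independent of $\eps$. If $b\ge b_0$ everywhere and $0\le g\not\equiv0$, then $\phi>0$.
\end{lemma}

\begin{proof}
Put $m=\Lambda+b_0$. Then $\phi=G_m\big((m-b)\phi+g\big)$ and $0\le m-b\le\Lambda+m\mathbf 1_{D_R}$. Hence
\[
|\phi|\le\Lambda G_m|\phi|+G_m\tilde g,\qquad \tilde g=|g|+m\mathbf 1_{D_R}|\phi| .
\]
The operator $\Lambda G_m$ preserves positivity and has norm less than $1$ on $L^2$. Iterating, we get
\[
|\phi|\le\sum_{i\ge0}(\Lambda G_m)^iG_m\tilde g=G_{b_0}\tilde g,
\]
and \eqref{eq:conv} gives the estimate. In the last case, $\phi=\sum_{i\ge0}\big(G_m(m-b)\big)^iG_mg\ge G_mg>0$.
\end{proof}

\subsection{The local Pohozaev identity}

\begin{lemma}\label{lem:comm}
Let $F\in C_c^\infty(\R^N;\R^N)$ and $f\in H^1$. Then
\[
F\cdot\nabla G_\lambda f=G_\lambda\dv(fF)+K_Ff,
\]
where
\[
K_Ff(y)=\int\big(F(y)-F(y')\big)\cdot\nabla G_\lambda(y-y')\,f(y')\,dy' .
\]
Moreover, $|K_Ff|\le C\|DF\|_\infty\,G_\lambda|f|$.
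\end{lemma}

\begin{proof}
The bound follows from \eqref{eq:kernel}. For $f\in C_c^\infty$,
\[
\big(F\cdot\nabla G_\lambda f-G_\lambda\dv(fF)\big)(y)=\int G_\lambda(y-y')\dv_{y'}\!\big[(F(y)-F(y'))f(y')\big]\,dy' .
\]
Integrate by parts. The singularity gives no boundary term, because the bracket vanishes at $y'=y$. Both sides of the identity are continuous from $H^1$ to $L^2$, so it extends by density.
\end{proof}

Fix $r_0>0$ such that the balls $B_{4r_0}(\xi_j^0)$ are disjoint. Fix $\chi\in C_c^\infty(B_{2r_0})$ with $0\le\chi\le1$ and $\chi=1$ on $B_{r_0}$, and put $\chi_j(y)=\chi(\eps y-\xi_j^0)$. Let $K_jf$ be the vector with components $K_Ff$, for $F=\chi_je_1,\dots,\chi_je_N$ and $\lambda=1$. The basic estimate is
\begin{equation}\label{eq:small}
\int|g|\,|K_jf|+\int|fg|\,|\nabla\chi_j|\le C\eps^{N+2s+1}\|f\|_X\|g\|_X .
\end{equation}
To prove it, let $\Omega$ be the complement of the balls $B_{r_0/\eps}(z_i)$, $i=1,\dots,k$. Then $\int_\Omega\rho^2\le C\eps^{N+2s}$. Since $|\nabla\chi_j|\le C\eps\mathbf 1_\Omega$, this bounds the second term. The kernel of $K_j$ is at most $C\eps\,G(y-y')$. It vanishes unless $y\in\Omega$, or $y'\in\Omega$, or $y$ and $y'$ lie in different balls. In the last case $G(y-y')\le C\eps^{N+2s}$. So the first term is at most
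\[
C\eps\Big(\int_\Omega\rho\,G\rho+\eps^{N+2s}\Big(\int\rho\Big)^2\Big)\|f\|_X\|g\|_X ,
\]
and $G\rho\le C\rho$ gives \eqref{eq:small}.

For $u,\phi\in Y$ and $f=(A+1)u$, define the $\R^N$-valued functionals
\begin{align}
Q_j(u,\phi)&=\eps^{-1}\int\chi_j\big[(\nabla V)(\eps y)-(\nabla V)(\eps q_j)\big]u\phi,\notag\\
E_j(u)&=\eps^{-2}\int\Big(\Big[(V_\eps-1)u^2-\tfrac2{p+1}u_+^{p+1}\Big]\nabla\chi_j-fK_jf\Big),\notag\\
P_j(u)&=\eps^{-1}(\nabla V)(\eps q_j)\int\chi_ju^2+Q_j(u,u)+E_j(u).\label{eq:P}
\end{align}
The first term of $P_j$ vanishes when $q_j=z_j$.

\begin{lemma}\label{lem:poh}
\begin{enumerate}[label=(\roman*)]
\item $E_j$ is of class $C^1$ on $Y$, and $|E_j(u)|+\|DE_j(u)\|\le C\eps^{N+2s-1}=o(1)$ on bounded sets.
\item $|Q_j(u,\phi)|\le C\|u\|_X\|\phi\|_X$. If $u_\eps,\phi_\eps$ are bounded in $Y$ and have profiles $U_i,\phi_i$, then $Q_j(u_\eps,\phi_\eps)\to H_j\int y\,U_j\phi_j$.
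\item If $u\in Y$ and $S(u)\in H^1$, then $u$ and $f$ lie in $H^1$, with norms controlled by $\|u\|_Y$ and $\|S(u)\|_{H^1}$. Moreover,
\begin{equation}\label{eq:poh}
\eps^2P_j(u)=-2\int\chi_j\,S(u)\,\nabla u .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{eq:small} and $N+2s>1$.

For (ii), translate by $q_j$. The factor $\eps^{-1}[(\nabla V)(\eps q_j+\eps y)-(\nabla V)(\eps q_j)]$ is bounded by $C|y|$ and converges pointwise to $H_jy$. On the support of the cut-off, the weight is at most $k\jp y^{-N-s}$. Since $|y|\jp y^{-2N-2s}$ is integrable, dominated convergence applies.

For (iii), write $f=S(u)+(1-V_\eps)u+u_+^p$. The function $u$ is bounded, and $V_\eps$ is bounded and uniformly Lipschitz. So for $0\le t\le1$, $u\in H^t$ implies $f\in H^t$ and hence $u\in H^{t+2s}$. Finitely many steps give the $H^1$ bounds. Lemma~\ref{lem:comm} now gives $\chi_j\nabla u=G\nabla(\chi_jf)+K_jf$. Multiplying by $g=(A+1)\phi$, with $\phi\in Y$, we obtain
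\begin{equation}\label{eq:pair}
\int\chi_j\,g\,\nabla u=\int\phi\,\nabla(\chi_jf)+\int gK_jf .
\end{equation}
For $\phi=u$ this says $2\int\chi_jf\nabla u=\int fK_jf$. Therefore
\[
-2\int\chi_jS(u)\nabla u=-\int fK_jf+\int u^2\,\nabla\big(\chi_j(V_\eps-1)\big)-\frac2{p+1}\int u_+^{p+1}\nabla\chi_j=\eps^2P_j(u).\qedhere
\]
\end{proof}

\subsection{The profile of a concentrating family}

\begin{proposition}\label{prop:profile}
Let $u_\eps$ be solutions satisfying (a) and (b). Then, with the centers $q_j=z_j$,
\[
u_\eps\le C\rho_*,\qquad\|u_\eps\|_{H^1}\le C,\qquad\|u_\eps-W\|_Y\to0 .
\]
\end{proposition}

\begin{proof}
It suffices to prove this along a subsequence of any given sequence $\eps\to0$.

\emph{Step 1: uniform bounds.} By (b) and the equation, $u_\eps$ is bounded in $L^{p+1}\cap H^s$. Also
\[
u_\eps=G_{V_{\min}}\big(u_\eps^p-(V_\eps-V_{\min})u_\eps\big)\le G_{V_{\min}}u_\eps^p .
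\]
Since $p$ is subcritical, we can fix $\kappa$ with $\frac{p-1}{p+1}<\kappa<\frac{2s}N$. By Young's inequality, a bound in $L^t$ with $t\ge p+1$ gives a bound in $L^{t_1}$, where $1/t_1=(p/t-\kappa)_+$. Either $t_1=\infty$, or $1/t_1\le1/t-(\kappa-\frac{p-1}{p+1})$. After finitely many steps, $u_\eps$ is bounded in $L^\infty$. Thus $(A+1)u_\eps$ is bounded in $L^2\cap L^\infty$, so $u_\eps$ is bounded in $H^{2s}$ and uniformly equicontinuous.

\emph{Step 2: profiles and decay.} Take $q_j=\xi_{\eps,j}/\eps$. Along a subsequence, $u_\eps$ has profiles $0\le U_j\in H^{2s}$. They solve $AU_j+\lambda_jU_j=U_j^p$ and are nonzero by (a). By (b) and Fatou's lemma, $\sum_j\int U_j^{p+1}\le\sum_j\int w_j^{p+1}$. Theorem~\ref{th:A}(i) shows that each $U_j$ is a translate of $w_j$. After shifting $q_j$ by a fixed vector, $U_j=w_j$. Now (b) gives
\[
\int_{\R^N\setminus D_R}u_\eps^{p+1}\to\sum_j\int_{|y|>R}w_j^{p+1},
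\]
which is small for large $R$. By equicontinuity, there is therefore an $R$ such that, for small $\eps$,
\begin{equation}\label{eq:outside}
pu_\eps^{p-1}\le V_{\min}/2\quad\text{outside }D_R .
\end{equation}
Lemma~\ref{lem:decay} with $b=V_\eps-u_\eps^{p-1}$ gives $u_\eps\le C\rho_*$. By the equation, $u_\eps$ is bounded in $Y$. By Lemma~\ref{lem:poh}(iii), it is bounded in $H^1$ and $P_j(u_\eps)=0$.

\emph{Step 3: location of the peaks.} In \eqref{eq:P} we have $\int\chi_ju_\eps^2\ge c$ and $E_j(u_\eps)\to0$. Also $Q_j(u_\eps,u_\eps)\to H_j\int yw_j^2=0$. Hence $(\nabla V)(\eps q_j)=o(\eps)$, and \eqref{eq:nondeg} gives $q_j-z_j\to0$. We may therefore replace $q_j$ by $z_j$. Finally,
\[
(A+1)(u_\eps-W)=(1-V_\eps)u_\eps+u_\eps^p-\sum_j\big[(1-\lambda_j)w_j+w_j^p\big](\cdot-z_j)
\]
is $O(\rho_*)$ and has zero profiles. By Lemma~\ref{lem:compact}(iii), it tends to $0$ in $X$.
\end{proof}

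\section{Spectral analysis and Morse index}\label{sec:spectral}

Let $u_\eps$ be as in Proposition~\ref{prop:profile}, and put $n=k+kN$. Since $u_\eps$ vanishes at infinity, Weyl's theorem places the essential spectrum of $L_\eps$ in $[V_{\min},\infty)$. Min--max values below $V_{\min}$ are therefore eigenvalues. By Theorem~\ref{th:A}(ii) and Weyl's theorem, the min--max values of $\mathcal L=L_1\oplus\dots\oplus L_k$ satisfy
\[
\nu_1\le\dots\le\nu_k<0=\nu_{k+1}=\dots=\nu_n<\nu_{n+1}.
\]

\begin{lemma}\label{lem:eigen}
Let $L_\eps\phi_\eps=\mu_\eps\phi_\eps$, with $\|\phi_\eps\|_{L^2}=1$ and $\mu_\eps\le V_{\min}/4$. Then $\phi_\eps$ is bounded in $Y$. Along a subsequence, $\mu_\eps\to\mu$ and $\phi_\eps$ has profiles $\phi_j$ with $L_j\phi_j=\mu\phi_j$, and
\begin{equation}\label{eq:balance}
\frac{\mu_\eps}{\eps^2}\Big(\int\phi_j\nabla w_j+o(1)\Big)\to-H_j\int y\,w_j\phi_j,\qquad j=1,\dots,k .
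\end{equation}
\end{lemma}

\begin{proof}
We have $\mu_\eps\ge-p\|u_\eps\|_\infty^{p-1}\ge-C$. Put
\[
g=(A+1)\phi_\eps=(\mu_\eps+1-V_\eps+pu_\eps^{p-1})\phi_\eps .
\]
Then $|\phi_\eps|\le CG|\phi_\eps|$, and so $|\phi_\eps|\le C^iG^i|\phi_\eps|$ for every $i$. For $4si>N$, the operator $G^i$ maps $L^2$ into $L^\infty$. Thus $\phi_\eps$ is uniformly bounded. By \eqref{eq:outside} and Lemma~\ref{lem:decay} it is bounded in $X$, and hence in $Y$. Lemma~\ref{lem:compact}(i) gives the profiles and their equations.

Apply \eqref{eq:pair} to $u_\eps$ and $\phi_\eps$. Here $f=(1-V_\eps)u_\eps+u_\eps^p$, so
\[
\nabla f=(1-V_\eps+pu_\eps^{p-1})\nabla u_\eps-u_\eps\nabla V_\eps .
\]
The terms containing $1-V_\eps+pu_\eps^{p-1}$ cancel. By \eqref{eq:small}, what remains is
\begin{align*}
\mu_\eps\int\chi_j\phi_\eps\nabla u_\eps&=-\int\chi_ju_\eps\phi_\eps\nabla V_\eps+\int f\phi_\eps\nabla\chi_j+\int gK_jf\\
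&=-\eps^2Q_j(u_\eps,\phi_\eps)+O(\eps^{N+2s+1}).
\end{align*}
After translation by $z_j$, we have $\chi_j\phi_\eps\to\phi_j$ in $L^2$ by dominated convergence, and $\nabla u_\eps\rightharpoonup\nabla w_j$ in $L^2$. Now \eqref{eq:balance} follows from Lemma~\ref{lem:poh}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:morse} and Corollary~\ref{cor:nondeg}]
\emph{Step 1: upper bounds.} If $\mathcal Lv=\nu v$ with $v=(v_1,\dots,v_k)$, put $v^\eps=\sum_jv_j(\cdot-z_j)$. By dominated convergence,
\[
(L_\eps-\nu)v^\eps=\sum_j\big[V_\eps-\lambda_j-pu_\eps^{p-1}+pw_j^{p-1}(\cdot-z_j)\big]v_j(\cdot-z_j)\to0\quad\text{in }L^2 .
\]
The map $v\mapsto v^\eps$ preserves scalar products in the limit. The min--max principle gives $\limsup\mu_\eps^{(l)}\le\nu_l$ for $l\le n$.

\emph{Step 2: lower bounds.} Let $l\le n+1$, and suppose that $\mu_\eps^{(l)}\to\mu\le0$ along a sequence. Apply Lemma~\ref{lem:eigen} to orthonormal eigenfunctions for $\mu_\eps^{(1)},\dots,\mu_\eps^{(l)}$. By Lemma~\ref{lem:compact}(ii), their profiles form $l$ orthonormal eigenvectors of $\mathcal L$, with eigenvalues at most $\mu$. Hence $\mu\ge\nu_l$. Together with Step 1, this proves $\mu_\eps^{(l)}\to\nu_l$ for $l\le n$. Since $\nu_{n+1}>0$, it also proves $\liminf\mu_\eps^{(n+1)}>0$.

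\emph{Step 3: the small eigenvalues.} Take orthonormal eigenfunctions for $\mu_\eps^{(k+l)}$, $1\le l\le kN$. Along a subsequence of any given sequence, their profiles lie in $\ker L_j$, so they have the form $a_j^l\cdot\nabla w_j$. Orthonormality and \eqref{eq:moments} give $\sum_jC_j\,a_j^l\cdot a_j^{l'}=\delta_{ll'}$. The vectors $a^l=(a_1^l,\dots,a_k^l)$ thus form a basis of $\R^{kN}$. By \eqref{eq:moments}, relation \eqref{eq:balance} becomes
\[
\eps^{-2}\mu_\eps^{(k+l)}\big(a_j^l+o(1)\big)\to\frac{M_j}{2C_j}H_ja_j^l,\qquad j=1,\dots,k .
\]
Since $a^l\neq0$, the numbers $\eps^{-2}\mu_\eps^{(k+l)}$ converge. The limit is an eigenvalue of the block diagonal matrix with blocks $\frac{M_j}{2C_j}H_j$, with eigenvector $a^l$. As the $a^l$ form a basis and the limits are ordered, these limits are $\eta_1,\dots,\eta_{kN}$.

No $\eta_l$ is zero, and exactly $\sum_jm(\xi_j^0,V)$ of them are negative. This gives the Morse index and shows that $\ker L_\eps=\{0\}$.
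\end{proof}

\section{Proof of existence and local uniqueness}\label{sec:unique}

Fix a radial function $0\le\zeta\in C_c^\infty(B_1)$ with $\zeta\not\equiv0$. Put $Z(y)=y\zeta(y)$ and $Z_j=Z(\cdot-z_j)$. Since $w_j$ is radial and strictly decreasing, there is $\gamma_j>0$ such that
\begin{equation}\label{eq:gamma}
\int(a\cdot Z)\nabla w_j=-\gamma_ja\qquad\text{for all }a\in\R^N .
\end{equation}
Equation \eqref{eq:modified} reads $\Phi(u)=0$, where $\Phi:Y\to X$ is the $C^1$ map
\[
\Phi(u)=S(u)-\sum_jP_j(u)\cdot Z_j,\qquad P_j(u)=Q_j(u,u)+E_j(u).
\]
Note that $W$ is bounded in $Y$, has profiles $w_j$, and satisfies $W\le C\rho_*$.

\begin{lemma}\label{lem:equiv}
There is $\delta_0\in(0,1)$ such that, for small $\eps$ and $\|u-W\|_Y\le\delta_0$, we have $\Phi(u)=0$ if and only if $S(u)=0$. In that case $u>0$.
\end{lemma}

\begin{proof}
If $S(u)=0$, then $P_j(u)=0$ by \eqref{eq:poh}, so $\Phi(u)=0$. Conversely, let $\Phi(u)=0$ and put $c_j=P_j(u)$. Then $S(u)=\sum_ic_i\cdot Z_i\in H^1$. By \eqref{eq:poh}, an integration by parts and \eqref{eq:gamma},
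\[
\eps^2c_j=2\int u\,\nabla(c_j\cdot Z_j)=2\gamma_jc_j+O\big(\delta_0+o(1)\big)|c_j| .
\]
For small $\delta_0$ and $\eps$ this forces $c_j=0$, so $S(u)=0$. Finally, $u_+\not\equiv0$ if $\delta_0$ is small, and then $u>0$ by Lemma~\ref{lem:decay}.
\end{proof}

\begin{lemma}\label{lem:inverse}
For small $\eps$, the operator $D\Phi(W):Y\to X$ is invertible, and $\|D\Phi(W)^{-1}\|\le C$.
\end{lemma}

\begin{proof}
We have
\[
D\Phi(W)\phi=A\phi+(V_\eps-pW^{p-1})\phi-\sum_j\ell_j(\phi)\cdot Z_j,\qquad \ell_j(\phi)=2Q_j(W,\phi)+DE_j(W)\phi .
\]
By Lemma~\ref{lem:decay} with $R=0$, the operator $A+V_\eps:Y\to X$ is an isomorphism. The other terms are compact, because bounded subsets of $Y$ are equicontinuous and $W$ vanishes at infinity. By the Fredholm alternative, it suffices to prove $\|\phi\|_Y\le C\|D\Phi(W)\phi\|_X$.

Suppose instead that $\|\phi_\eps\|_Y=1$ and $\|D\Phi(W)\phi_\eps\|_X\to0$ along a sequence $\eps\to0$. Pass to a subsequence with profiles $\phi_j$. By Lemma~\ref{lem:poh},
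\[
\ell_j(\phi_\eps)\to c_j:=2H_j\int y\,w_j\phi_j,\qquad\text{and so}\qquad L_j\phi_j=c_j\cdot Z .
\]
Testing with $\nabla w_j$, whose components lie in $\ker L_j$, gives $c_j=0$ by \eqref{eq:gamma}. Hence $\phi_j=a_j\cdot\nabla w_j$ for some $a_j\in\R^N$. By \eqref{eq:moments}, $0=c_j=-M_jH_ja_j$, so $a_j=0$. Thus all profiles vanish and $\ell_j(\phi_\eps)\to0$. Lemma~\ref{lem:decay}, with $b=V_\eps-pW^{p-1}$ and $R$ large, gives $\|\phi_\eps\|_X\to0$. The equation then gives $\|\phi_\eps\|_Y\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:unique}]
The function
\[
S(W)=\sum_j\big[(V_\eps-\lambda_j)w_j(\cdot-z_j)+w_j^p(\cdot-z_j)\big]-W^p
\]
is $O(\rho_*)$ and has zero profiles. Also $P_j(W)\to H_j\int yw_j^2=0$. Hence $\|\Phi(W)\|_X\to0$. By Lemma~\ref{lem:poh}(i) and (ii), for $\|u-W\|_Y\le\delta\le\delta_0$,
\[
\|D\Phi(u)-D\Phi(W)\|\le C\delta^{\min\{1,p-1\}}+o(1).
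\]
By Lemma~\ref{lem:inverse}, we can fix $\delta$ so that, for small $\eps$, the map
\[
u\mapsto u-D\Phi(W)^{-1}\Phi(u)
\]
has Lipschitz constant at most $\frac12$ on the closed ball $\mathcal B_\eps=\{\|u-W\|_Y\le\delta\}$. It moves the center by $o(1)$, so it maps $\mathcal B_\eps$ into itself. It therefore has exactly one fixed point $u_\eps\in\mathcal B_\eps$, and $\|u_\eps-W\|_Y\to0$.

By Lemma~\ref{lem:equiv}, $u_\eps$ is positive and is the only zero of $S$ in $\mathcal B_\eps$. It has profiles $w_j$, so it satisfies (a), and it satisfies (b) by Lemma~\ref{lem:compact}(ii). By Proposition~\ref{prop:shape} below, it is a $k$-peak family.

By Proposition~\ref{prop:profile}, any family of solutions satisfying (a) and (b) lies in $\mathcal B_\eps$ for small $\eps$. It therefore coincides with $u_\eps$.
\end{proof}

\section{Degree computation}\label{sec:degree}

Define $\mathcal T(u)=(A+V_\eps)^{-1}u_+^p$. This is a $C^1$ map on $Y$. It is compact, because bounded subsets of $Y$ are equicontinuous and $\rho^p/\rho$ vanishes at infinity. Its fixed points are the zeros of $S$. Every $k$-peak family eventually lies in $\mathcal B_\eps$, and $\mathcal B_\eps$ contains no other fixed point. The total degree of the class is thus $\deg(I-\mathcal T,\operatorname{int}\mathcal B_\eps,0)$.

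\begin{proof}[Proof of Corollary~\ref{cor:degree}]
The only fixed point in $\mathcal B_\eps$ is the interior point $u_\eps$, and it is nondegenerate by Corollary~\ref{cor:nondeg}. By the Leray--Schauder index formula, the degree is $(-1)^d$. Here $d$ is the total algebraic multiplicity of the eigenvalues greater than $1$ of
\[
\mathcal T'\phi=(A+V_\eps)^{-1}(pu_\eps^{p-1}\phi)\qquad\text{on }Y .
\]
The same formula defines a compact self-adjoint operator on $H^s$, with the scalar product given by the form of $A+V_\eps$. In particular there are no Jordan blocks. An eigenfunction in $H^s$ with eigenvalue $t>1$ solves $A\phi+(V_\eps-t^{-1}pu_\eps^{p-1})\phi=0$, so it lies in $Y$ by the first paragraph of the proof of Lemma~\ref{lem:eigen}. Hence $d$ may be computed in $H^s$. There the quadratic form of $I-\mathcal T'$ is that of $L_\eps$, so $d=m(u_\eps)$. Theorem~\ref{th:morse} completes the proof.
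\end{proof}

\appendix
\section{The shape of the peaks}\label{app}

At a local maximum, $(-\Delta)^su$ may be negative, so the usual pointwise argument does not exclude small maxima in the tails. We exclude them by applying Lemma~\ref{lem:comm} to a dilation field.

\begin{proposition}\label{prop:shape}
Let $u_\eps$ be solutions satisfying (a) and (b). Then the points $\xi_{\eps,j}$ can be chosen so that (a) and (c) both hold.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:profile}, $u_\eps\le C\rho_*$. So $u_\eps\to0$ uniformly outside $\bigcup_jB_{r/\eps}(z_j)$, for every $r>0$. Fix $j$ and translate so that $z_j=0$. Write $u=u_\eps$, $w=w_j$, $\lambda=\lambda_j$, $\omega=\jp y^{-N-2s}$ and $\tilde\omega=\rho_*-\omega$.

\emph{Step 1: the ground state.} We claim that
\begin{equation}\label{eq:wprime}
-w'(t)\ge c\,t\,(1+t)^{-N-2s-2}\qquad(t>0).
\end{equation}
Let $\bar y$ be the reflection of $y$ in $\{y_1=0\}$. Since $\partial_1w=G_\lambda\partial_1(w^p)$,
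\[
-w'(t)=\int_{y_1>0}\big[G_\lambda(te_1-y)-G_\lambda(te_1-\bar y)\big]\,|\partial_1(w^p)(y)|\,dy .
\]
The bracket is nonnegative. By \eqref{eq:kernel}, the derivative of $-G_\lambda(y)$ with respect to $|y|^2$ is at least $c(1+|y|)^{-N-2s-2}$. Moreover $|te_1-\bar y|^2-|te_1-y|^2=4ty_1$. So for $|y|\le1$ the bracket is at least $c\,ty_1(1+t)^{-N-2s-2}$. This proves \eqref{eq:wprime}. In particular, $0$ is the only critical point of $w$, and $D^2w(0)$ is negative definite.

\emph{Step 2: the core.} We use the interior estimates of \cite[Theorem~1.1 and Corollary~3.5]{RS}. If $v$ is bounded and $Av=g$ in $B_1$, then $\|v\|_{C^s(B_{1/2})}\le C(\|v\|_{L^\infty(\R^N)}+\|g\|_{L^\infty(B_1)})$, and
\[
\|v\|_{C^{\alpha+2s}(B_{1/2})}\le C\big(\|v\|_{L^\infty(\R^N)}+\|g\|_{C^\alpha(B_1)}\big)\qquad(\alpha>0,\ \alpha+2s\notin\mathbb N).
\]
Here $u\to w>0$ locally uniformly, and $V_\eps$ is bounded in $C^2$. Iterating these estimates for $Au=u^p-V_\eps u$ bounds $u$ in $C^\alpha_{\rm loc}$ for some $\alpha>2$. Hence $u\to w$ in $C^2_{\rm loc}$. By Step 1, $u$ has exactly one critical point in $B_1$ for small $\eps$. This point is a local maximum and tends to $0$.

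\emph{Step 3: a gradient bound.} Put $F(y)=\chi_j(y)\,y$. Then $\|DF\|_\infty\le C$ and
\begin{equation}\label{eq:Vsmall}
|\lambda-V_\eps|+|F\cdot\nabla V_\eps|\le C\min\{1,\eps|y|\}.
\end{equation}
Let $\psi=F\cdot\nabla u$ and $f=(A+\lambda)u=u^p+(\lambda-V_\eps)u$. By Lemma~\ref{lem:comm} and \eqref{eq:conv}, $|K_Ff|\le C\rho_*$, and $\tilde\psi=\psi-K_Ff\in H^{2s}$ satisfies
\[
(A+\lambda)\tilde\psi=\dv(fF)=(pu^{p-1}+\lambda-V_\eps)\psi+f\dv F-u\,F\cdot\nabla V_\eps .
\]
Thus $L_\eps\tilde\psi=O(\rho_*)$. By Step 2, $\tilde\psi$ is uniformly bounded on $D_R$. Lemma~\ref{lem:decay} and \eqref{eq:outside} give $|\psi|\le C\rho_*$. Letting $\eps\to0$, we also get $|y\cdot\nabla w|\le C\omega$.

\emph{Step 4: the tail.} Put $g=(A+\lambda)(u-w)=u^p-w^p+(\lambda-V_\eps)u$. The quantity $|u^p-w^p|+|F\cdot\nabla(u^p-w^p)|$ tends to $0$ locally uniformly. By Step 3 it is at most $C\rho_*^p\le C\omega^p+C\tilde\omega$. It is therefore at most $o(1)\omega+C\tilde\omega$. Using \eqref{eq:Vsmall} and $\min\{1,\eps|y|\}\le(\eps\jp y)^s$ for the last term of $g$, we get
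\[
|g|+|F\cdot\nabla g|\le o(1)\,\omega+C\eps^s\jp y^{-N-s}+C\tilde\omega .
\]
By Lemma~\ref{lem:comm} and \eqref{eq:conv}, $|F\cdot\nabla(u-w)|$ satisfies a bound of the same form.

Let $r\le\min\{r_0,1\}$ and $|y|\le r/\eps$. Then $F(y)=y$, $\tilde\omega\le C\eps^{N+2s}$ and $\eps\jp y\le r+\eps$. Consequently
\[
|y\cdot\nabla(u-w)|\le\big(o(1)+Cr^s\big)\,\omega ,
\]
with $C$ independent of $r$. By \eqref{eq:wprime}, $y\cdot\nabla w\le-c\,\omega$ for $|y|\ge1$. Fix $r$ small. Then $y\cdot\nabla u<0$ for $1\le|y|\le r/\eps$ and small $\eps$.

The point found in Step 2 is therefore the only local maximum of $u$ in $B_{r/\eps}$. The value of $u$ there tends to $w(0)>0$. In the original variables, this point is the required $\xi_{\eps,j}$.
\end{proof}

\end{document}
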